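\documentclass[12pt, leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[subsection]{{\bf Lemma}}
\newtheorem{coro}[subsection]{{\bf Corollary}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}
\title[Hermite-Laguerre polynomials with a large parameter]{Irreducibility of generalized Hermite-Laguerre polynomials with a large parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Write a positive rational number as $q=u+\frac{\al}{d}$ with integers $u\ge 0$ and $1\le \al\le d$, $\gcd(\al,d)=1$. We allow $d=1$. Put
\[
a=\al+ud,\qquad t_i=a+id,\qquad \Delta(m,d,k)=m(m+d)\cdots(m+(k-1)d).
\]
Given integers $a_0,\dots,a_n$ with $a_0a_n\ne0$, the generalized Hermite-Laguerre polynomial is
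\[
G(x)=G_q(x)=\sum_{j=0}^n a_jc_jx^j,\qquad c_j=t_jt_{j+1}\cdots t_{n-1},\quad c_n=1.
\]
Factors are taken over $\mathbb Q$. Let $P(m)$ be the greatest prime divisor of $m$, with $P(\pm1)=1$, and let $\rad(m)$ be the product of the primes dividing $m$. We prove

\begin{theorem}\label{main}
There is an effectively computable absolute constant $k_0$ with the following property. Let $k_0\le k\le \frac n2$, $d\le k^{0.49}$ and $P(a_0a_n)\le k^{0.8}$. Then $G_q$ has no factor of degree $k$ if
\begin{equation}\label{A}
0\le u\le \exp\left(\frac{(\log k)^{5/4}}{\log\log k}\right).
\end{equation}
The same conclusion holds if \eqref{A} is replaced by
\begin{equation}\label{B}
n+q\le \exp\left(\frac{(\log k)^{3/2}}{(\log\log k)^{2/3}}\right).
\end{equation}
\end{theorem}

\begin{theorem}\label{irr}
There are absolute constants $c>0$ and $n_0$ such that if $n\ge n_0$ and
\begin{equation}\label{H}
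\max(a,\,d,\,\rad(a_0a_n))\le \exp\left(c\Big(\frac{\log\log n}{\log\log\log n}\Big)^2\right),
\end{equation}
then $G_q$ has an irreducible factor of degree at least $n-1$. Moreover $G_q$ is irreducible unless every prime $p\mid t_{n-1}$ with $p\nmid a_0a_n$ satisfies $p^s\mid\Delta(a,d,s)$ for some $s\ge1$.
\end{theorem}

The subject begins with Schur \cite{Sc}, who treated $q=\frac12,\frac32$ with $|a_0a_n|=1$. Finch and Saradha \cite{FS} dealt with $q=u+\frac12$ for $u\le13$. Laishram and Shorey \cite{LS1} proved that $G_{u+\frac12}$ with $P(a_0a_n)\le2$ has no factor of degree $k\in[2,\frac n2]$ when $u\le k$. Laishram, Nair and Shorey \cite{LNS} extended the range to about $u\le1.35k$. Irreducibility up to a linear factor was studied for $d=3,4$ and $u\le1$ in \cite{LS1,LS2,LS3}. For integral $q$, and for a general criterion, see Shorey and Tijdeman \cite{ST}. More is known for the Laguerre polynomials themselves, where the primes dividing $a_j=\pm\binom nj$ can be used; see Filaseta and Lam \cite{FL} and Das and Nair \cite{DN}.

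For large $k$, Theorem \ref{main} replaces the linear ranges of \cite{LS1,LNS} by one that exceeds every power of $k$, and it lets $d$ grow with $k$. Theorem \ref{irr} extends \cite[Theorem 1]{LS1}, for large $n$, to every $q$, and is uniform in $q$. We have not computed $k_0$ and $n_0$, so the explicit results just quoted are not superseded in small degrees.

For $1\le k\le\frac n2$, let
\[
B=t_0t_1\cdots t_{k-1},\qquad T=t_{n-k}t_{n-k+1}\cdots t_{n-1}.
\]
The method of \cite{LS1,LNS} looks for a prime factor of $T$ larger than about $(k+u)d$. Even for $d=1$, the known lower bounds for $P(T)$ that are uniform in $n$ have size $k^{1+o(1)}$; see Shorey \cite{Sh}. That method therefore stops at $u\le k^{1+o(1)}$. We compare the prime factors of $T$ with those of $B$ instead. Call a prime $p$ \emph{exceptional} (for $q$ and $k$) if
\[
p^s\mid \Delta(a,d,sk)\quad\text{for some } s\ge1.
\]
In particular the primes dividing $B$ are exceptional. Our arithmetic input is the following result.

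\begin{theorem}\label{prime}
Let $k$ exceed an effectively computable absolute constant. Let $n\ge2k$, $n+q>k^{1.1}$ and $d\le k^{0.49}$, and assume \eqref{A} or \eqref{B}. Then $T$ has a prime factor $p>2k$ which is not exceptional.
\end{theorem}

Section 2 contains the lemmas for Theorem \ref{prime}, and Section 3 its proof. Under \eqref{B} we use exponential sums over primes. Here we follow Jutila \cite{Ju} and, more closely, Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen \cite{MRSTT}, who compared binomial coefficients in this way. For larger $n$, a failure of the theorem gives many primes which divide early terms $t_j$ and also divide $T$ to a high power. We rule this out with an interpolation determinant, in the spirit of the Thue--Siegel principle and of Laurent's method. This works once $\log n$ is somewhat larger than $(\log u)^2/\log k$, which explains the exponent $\frac54$.

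Theorems \ref{main} and \ref{irr} are deduced in Section 4 by means of Newton polygons. Section 5 gives a converse, which shows that the linear factor in Theorem \ref{irr} does occur, and says what we have not been able to prove.

\section{Preliminaries for Theorem \ref{prime}}

We write $\nu_p$ for the $p$-adic valuation, $\e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. A prime dividing $d$ divides no $t_i$. Our first lemma is the classical observation of Sylvester and Erd\H os.

\begin{lemma}\label{val}
Let $m,j\ge1$ and $p\nmid d$. Then
\[
\nu_p(j!)\le\nu_p(\Delta(m,d,j))\le\max_{0\le i<j}\nu_p(m+id)+\nu_p((j-1)!).
\]
Further $\nu_p((j-1)!)\le\frac{j-1}{p-1}$.
\end{lemma}

\begin{proof}
At least $\lfloor j/p^r\rfloor$ of the terms are divisible by $p^r$, which gives the lower bound. If the maximum is attained at $i_0$, then $\nu_p(m+id)\le\nu_p(i-i_0)$ for $i\ne i_0$, and $i_0!(j-1-i_0)!$ divides $(j-1)!$. The last assertion follows from Legendre's formula.
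\end{proof}

Let $\mathcal S$ be the set of exceptional primes exceeding $2k$.

\begin{lemma}\label{exc}
Let $k\ge1$ and $C\ge1+\log\max(a,d)/\log(2k+1)$.
\begin{enumerate}
\item[$(i)$] If $j+1\le4Ck$, then $t_j\le(2k+1)^{2C}$.
\item[$(ii)$] If $p>2k$ and $p^s\mid\Delta(a,d,sk)$, then $s\le4C$. Hence each $p\in\mathcal S$ divides some $t_j$ with $j+1\le4Ck$.
\item[$(iii)$] $\sum_{p\in\mathcal S}\log p\le4Ck(1+\log2C)\log(2k+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $t_j\le(j+1)(2k+1)^{C-1}$, and $2x\le3^x$ for all real $x$. This gives $(i)$.

In $(ii)$, Lemma \ref{val} gives $j<sk$ with $\nu_p(t_j)\ge s-\frac{sk-1}{2k}>\frac s2$. Thus
\[
(2k+1)^{s/2}\le sk(2k+1)^{C-1}\le\tfrac s2(2k+1)^C\le(2k+1)^{C+s/4},
\]
and $s\le4C$. This index $j$ satisfies $\nu_p(t_j)\ge\max(1,\frac{j+1}{2k})$. Therefore
\[
\sum_{p\in\mathcal S}\log p\le\sum_{1\le j+1\le4Ck}\min\Big(1,\frac{2k}{j+1}\Big)\log t_j
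\le 2k(1+\log2C)\cdot2C\log(2k+1).\qedhere
\]
\end{proof}

We turn to exponential sums. The first estimate below is van der Corput's, see \cite[Theorem 2.9]{GK} with five derivatives. The second is Vinogradov's, see \cite[Theorem 8.25]{IK}.

\begin{lemma}\label{vin}
Let $X\ge2$ and $F>0$. Let $g$ be a smooth real function on $[X,2X]$ with
\[
20^{-r^3}F\le \frac{t^r}{r!}|g^{(r)}(t)|\le20^{r^3}F\qquad(r\ge1,\ X\le t\le2X).
\]
For every interval $I\subset(X,2X]$ we have
\[
\sum_{t\in I\cap\Z}\e(g(t))\ll\begin{cases}X^{29/30}+X/F&\text{if }F\le X^4,\\
X\exp\left(-\gamma(\log X)^3/(\log F)^2\right)&\text{if }F\ge X^4,\end{cases}
\]
where $\gamma>0$ and the implied constant are absolute.
\end{lemma}

From here to the end of Section 3, $k$ is large, $d\le k^{0.49}$, and
\[
L=\log k,\qquad V=\frac{L^{3/2}}{(\log L)^{2/3}}.
\]
In the next two corollaries $A>0$ is fixed, implied constants may depend on $A$, and $f$ is any function on $\Z$ of period $d$ with $|f|\le1$.

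\begin{coro}\label{int}
Let $j\in\{1,2\}$, $M\ge\frac12\sqrt k$, and let $N$ be real with $0<|N|\le e^{2V}$. For every interval $I\subset(M,2M]$,
\[
\sum_{m\in I}f(m)\e(N/m^j)\ll M\left(L^{-A}+M^j/|N|\right).
\]
\end{coro}

\begin{proof}
Put $X=M/d\ge\frac12k^{0.01}$ and $F=|N|/M^j$. Fix $b$ with $0\le b<d$ and consider the integers $m=dt+b$ in $I$. On these $f$ is constant, and $t\in(X,2X]$ with at most one exception. For $g(t)=N(dt+b)^{-j}$ and $X\le t\le 2X$, the quantity
\[
\frac{t^r}{r!}|g^{(r)}(t)|=\binom{r+j-1}{r}\frac{|N|}{(dt+b)^j}\Big(\frac{dt}{dt+b}\Big)^r
\]
lies between $2^{-r}F/9$ and $(r+1)F$. So Lemma \ref{vin} applies. If $F\ge X^4$, then $(\log X)^3/(\log F)^2\gg(\log L)^{4/3}$. In either case the class $b$ contributes $O(X(L^{-A}+F^{-1}))$, and we sum over $b$.
\end{proof}

The next result is a version, with a periodic weight, of the equidistribution estimate of \cite{MRSTT}. The proof follows theirs.

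\begin{coro}\label{pr}
Let $k\le Q\le k^2$ and $QL^{4A+8}\le|N|\le e^{2V}$. Then
\[
\sum_{Q<p\le2Q}f(p)\e(N/p)\log p\ll QL^{-A}.
\]
\end{coro}

\begin{proof}
With an error $O(\sqrt Q)$ we may sum over all integers in $(Q,2Q]$ with the von Mangoldt weight $\Lambda$. Put $U=Q^{1/3}$. On this interval Vaughan's identity reads
\[
\Lambda=\mu_{\le U}*\log{}-(\mu_{\le U}*\Lambda_{\le U})*1+\mu_{>U}*(\Lambda_{>U}*1),
\]
where subscripts restrict the support. Both convolutions in brackets are bounded in absolute value by $\log$. We split the middle term according as the argument of its bracket is at most $U$ or not. The sum then becomes a combination of four sums
\[
\sum_{Q<lm\le2Q}\xi_l\beta_mf(lm)\e(N/lm)
\]
of two kinds.

In the first kind $l\le U$, and either $|\xi_l|\le1$ and $\beta_m=\log m$, or $\xi_l\ll L$ and $\beta_m=1$. Apply Corollary \ref{int} with $M=Q/l$, with $N/l$ for $N$ and $A+2$ for $A$. By partial summation the sum is $\ll\sum_{l\le U}(Q/l)L^{-A-1}\ll QL^{-A}$.

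In the second kind $l,m>U$, and after removing a factor $O(L)$ we have $|\xi_l|,|\beta_m|\le1$. Divide the sum into $O(L)$ pieces $S$ in which $R<l\le2R$ and $M<m\le2M$, where $R,M\ge U$ and $Q/4<RM<2Q$. By symmetry we may take $R\le M$, so that $M\ge\frac12\sqrt k$. By Cauchy's inequality,
\[
|S|^2\ll M\sum_{R<l,l'\le2R}\Big|\sum_{m\in I(l,l')}f(lm)\overline{f(l'm)}\,\e(N'/m)\Big|,\qquad N'=\frac{N(l'-l)}{ll'},
\]
with intervals $I(l,l')\subset(M,2M]$. There are $O(R^2L^{-2A-4})$ pairs with $|l-l'|<RL^{-2A-4}$, and for them we use the trivial bound. The other pairs have
\[
\frac{|N'|}{M}\ge\frac{|N||l-l'|}{8RQ}\ge\frac{L^{2A+4}}8,
\]
so their inner sums are $O(ML^{-2A-4})$ by Corollary \ref{int}. Hence $S\ll QL^{-A-2}$, which suffices.
\end{proof}

\begin{coro}\label{sq}
Let $q\le e^V$ and $k\le Q\le k^2$. The number of integers $m\in(Q,2Q]$ such that $m^2\mid t_i$ for some $0\le i<Q$ is $O(QL^{-26})$.
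\end{coro}

\begin{proof}
Suppose first that $q<Q^{2.1}$, and write $t_i=m^2v$. Then $v\le2dQ^{0.1}$. Two values $m>m'$ with the same $v$ satisfy $v(m^2-m'^2)<dQ$, so $m-m'<d/v$. Hence there are at most $\sum_v(1+d/v)\ll Q^{0.6}$ values of $m$.

Now let $q\ge Q^{2.1}$. For $m$ prime to $d$, define $b(m)$ modulo $d$ by $m^2b(m)\equiv a$, and put $\theta(m)=q/m^2-b(m)/d$. If $m^2\mid t_i$, then $\theta(m)+i/m^2\in\Z$, so $\|\theta(m)\|\le1/Q$. Put $K=\lceil L^{26}\rceil$. The Fej\'er kernel $\sum_{|h|<K}(1-|h|/K)\e(h\theta)$ is non-negative, and it is at least $K/2$ for $\|\theta\|\le1/Q$. So the number in question is
\[
\ll\frac QK+\max_{1\le h<K}\Big|\sum_{Q<m\le2Q,\ (m,d)=1}\e(h\theta(m))\Big|.
\]
We conclude by Corollary \ref{int} with $j=2$ and $N=hq$.
\end{proof}

The last two lemmas are used when $n$ is very large. The first is a zero estimate. Its proof is a Wronskian argument of the kind familiar from the lemmas of Dyson and Shidlovskii.

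\begin{lemma}\label{zero}
Let $D,E,M,w$ be positive integers with
\begin{equation}\label{par}
D\le M,\qquad D(E-M)\ge Mw.
\end{equation}
Let $X_1,\dots,X_M$ be distinct complex numbers, and likewise $Y_1,\dots,Y_M$. For $l\ge0$ define the vector
\[
R_{z,l}=\left(X_z^s\binom hlY_z^{h-l}\right)_{0\le s<D,\ 0\le h<E},
\]
whose entries with $h<l$ are $0$. Then the $Mw$ vectors $R_{z,l}$ with $1\le z\le M$ and $0\le l<w$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $\sum\lambda_{z,l}R_{z,l}=0$ is a non-trivial relation. Put
\[
g_z(\zeta)=e^{Y_z\zeta}\sum_{l<w}\lambda_{z,l}\frac{\zeta^l}{l!},\qquad f_s=\sum_zX_z^sg_z.
\]
The $(s,h)$ entry of the relation says that $f_s^{(h)}(0)=0$. Thus $f_0,\dots,f_{D-1}$ vanish at $0$ to order at least $E$.

Let $m\ge1$ be the number of non-zero $g_z$. These functions are linearly independent, because the $Y_z$ are distinct. Their Wronskian is therefore an exponential times a non-zero polynomial of degree at most $m(w-1)$. In particular it vanishes at $0$ to order at most $m(w-1)$.

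Put $r=\min(D,m)$, so that $r\ge Dm/M$. Since the $X_z$ are distinct, $f_0,\dots,f_{r-1}$ are linearly independent by Vandermonde's determinant. Extend them to a basis of the span of the $g_z$. This change of basis multiplies the Wronskian by a non-zero constant, and now $r$ of its columns vanish at $0$ to order at least $E-m+1$. Hence
\[
m(w-1)\ge r(E-m+1)>\frac{Dm}{M}(E-M)\ge mw,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{det}
Let $D,E,M,w$ be positive integers satisfying \eqref{par} and $M\ge2$. Let $x,y,J$ be positive integers and $\ell>0$. Suppose that for $1\le z<M$ there are distinct primes $p_z\nmid d$, distinct integers $i_z\in[0,k]$ and distinct integers $j_z\in[0,J]$ with
\[
\log p_z\ge\ell,\qquad p_z^w\mid x+i_zd,\qquad p_z\mid y+j_zd.
\]
Then
\begin{equation}\label{key}
\frac{w\ell}2\le D\log(k+1)+E\log(J+2)+\frac{2D}{M}\log(x+d)+\frac{2E}{M}\log(y+2d).
\end{equation}
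\end{lemma}

\begin{proof}
Take $(X_z,Y_z)=(-i_z,-j_z)$ for $z<M$, and $(X_M,Y_M)=(x/d,y/d)$. Form the matrix with rows $R_{z,l}$ for $z<M$ and rows $d^{D+E}R_{M,l}$, where $0\le l<w$. Its entries are integers. By Lemma \ref{zero} it has a non-zero minor $\mathfrak D$ of order $Mw$.

The sum of the absolute values of the entries of $R_{z,l}$ is at most
\[
\sum_{s<D}|X_z|^s\sum_{h<E}(1+|Y_z|)^h\le(1+|X_z|)^D(2+|Y_z|)^E.
\]
Consequently
\begin{equation}\label{up}
|\mathfrak D|\le\left((k+1)^D(J+2)^E\right)^{(M-1)w}\left((x+d)^D(y+2d)^E\right)^w.
\end{equation}

Fix $z<M$, put $p=p_z$ and work in $\Z_p$. We have $X_M\equiv X_z\pmod{p^w}$, and $p$ divides $\delta=Y_M-Y_z$. By the binomial theorem,
\[
\binom hlY_M^{h-l}=\sum_{l'=l}^{h}\binom{l'}l\delta^{l'-l}\binom h{l'}Y_z^{h-l'}.
\]
The terms with $l'\ge w$ are divisible by $p^{w-l}$. Therefore
\[
R_{M,l}\equiv\sum_{l\le l'<w}\binom{l'}l\delta^{l'-l}R_{z,l'}\pmod{p^{w-l}}\qquad(0\le l<w).
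\]
Row operations now give $\nu_p(\mathfrak D)\ge w+(w-1)+\cdots+1\ge w^2/2$. This holds for each $z<M$, so $\log|\mathfrak D|\ge(M-1)w^2\ell/2$. We compare with \eqref{up}, divide by $(M-1)w$, and use $M-1\ge M/2$.
\end{proof}

\section{Proof of Theorem \ref{prime}}

Condition \eqref{B} reads $n+q\le e^V$. We treat this case first. We then treat $n+q>e^V$, where \eqref{A} is assumed.

\section*{3(a). Proof of Theorem \ref{prime} for $n+q\le e^V$}

Put $y=q+n-k$, so that $y\ge\frac12k^{1.1}$. For a prime $p\nmid d$, choose $b(p)$ with $pb(p)\equiv a\pmod d$ and $0\le b(p)<d$. Set
\[
\theta_p=\frac qp-\frac{b(p)}d,\qquad\phi_p=\frac yp-\frac{b(p)}d.
\]
Then $p\theta_p$ and $p\phi_p$ are integers, and $t_i=pb(p)+d(p\theta_p+i)$. Hence
\begin{equation}\label{frac}
p\mid t_i\iff\theta_p+\frac ip\in\Z,\qquad p\mid t_{n-k+i}\iff\phi_p+\frac ip\in\Z.
\end{equation}
We choose a number $Q$, and a weight $\chi(p)$ on the primes in $(Q,2Q]$, according to the first of the following cases that applies.

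\smallskip
\noindent{\bf Case I:} $\min(q,n-k)\ge kL^{22}$. Take $Q=kL^2$ and $\chi(p)=\frac12-\cos2\pi\theta_p$. If $p\mid B$, then $\|\theta_p\|<L^{-2}$ by \eqref{frac}, and so $\chi(p)<0$.

\smallskip
\noindent{\bf Case II:} $n-k<kL^{22}$. Take $Q=kL^{24}$ and $\chi(p)=1$. Since $p>n$, it cannot divide both $B$ and $T$.

\smallskip
\noindent{\bf Case III:} $q<kL^{22}$. Take $Q=kL^{24}$. If $p\mid B$, then $t_i=pm$ for some $i<k$, where $1\le m\le2dL^{-2}$. Since $pm\equiv a\pmod d$, such primes $p$ lie in at most $2dL^{-2}$ classes modulo $d$. Let $\chi=0$ on these classes and $\chi=1$ on the others. The excluded classes contain $O(QL^{-2})$ integers of $(Q,2Q]$.

\smallskip
Put $\eta=k/(4Q)$ and $\psi(\phi)=\max(0,1-\|\phi+\eta\|/\eta)$. If $\psi(\phi_p)>0$, then $\phi_p+i/p\in\Z$ for an integer $i$ with $0<i<2\eta p\le k$, so $p\mid T$. Thus in all three cases a term of
\[
\Sigma=\sum_{Q<p\le2Q}\psi(\phi_p)\chi(p)\log p
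\]
can be positive only if $p\mid T$ and $p\nmid B$.

The Fourier coefficients of $\psi$ satisfy $\hat\psi(0)=\eta$, $\sum_h|\hat\psi(h)|=1$ and $|\hat\psi(h)|\le1/(\eta h^2)$. We insert the Fourier series into $\Sigma$. The terms with $|h|>k$ contribute $O(Q/(\eta k))=O(L^{48})$.

In Case I we also expand the cosine. Apart from the constant term, we obtain sums of $\e(h\phi_p+h'\theta_p)\log p$ with $|h|\le k$, $|h'|\le1$ and $(h,h')\ne(0,0)$. These have the form in Corollary \ref{pr} with $N=hy+h'q$. Here
\[
QL^{20}\le\min(q,y-q)\le|N|\le e^{2V}.
\]
Taking $A=3$, we get
\[
\Sigma=\frac\eta2\sum_{Q<p\le2Q}\log p+O(QL^{-3}).
\]
In Cases II and III the weight $\chi$ has period $d$. We apply Corollary \ref{pr} with $A=25$ and $N=hy$ for $0<|h|\le k$, as we may since $y\ge\frac12k^{1.1}$. This gives
\[
\Sigma=\eta\sum_{Q<p\le2Q}\chi(p)\log p+O(QL^{-25}).
\]
In every case the prime number theorem yields $\Sigma\gg k$. Hence $\gg k/L$ primes in $(Q,2Q]$ divide $T$ but not $B$. By Corollary \ref{sq}, only $O(k/L^2)$ of them satisfy $p^2\mid t_i$ for some $i<Q$. Let $p$ be one of the others.

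Suppose that $p^s\mid\Delta(a,d,sk)$ with $s\ge1$. Since $\max(a,d)\le ke^V$, Lemma \ref{exc} applies with $C=L/4$, and gives $sk\le kL<Q<p$. So $p$ divides at most one term of $\Delta(a,d,sk)$, and only to the first power. Then $s=1$ and $p\mid B$, which is false. Thus $p$ is not exceptional. \qed

\section*{3(b). Proof of Theorem \ref{prime} for $n+q>e^V$}

Suppose that every prime factor $p>2k$ of $T$ lies in $\mathcal S$. By \eqref{A}, we may take $C=2L^{1/4}/\log L$ in Lemma \ref{exc}. Put
\[
\om=8L^{1/4},\qquad h_1=\log(t_{n-k}+d),\qquad h_2=\frac{5L^{5/4}}{\log L}.
\]
For large $k$ we have $1+\log2C\le\frac14\log L$, and Lemma \ref{exc} gives
\begin{equation}\label{S}
|\mathcal S|\le\frac{\om k}4,\qquad\log(t_j+2d)\le h_2\quad\text{for }j+1\le4Ck.
\end{equation}
Also $h_1\ge V/2$, so that
\begin{equation}\label{gap}
\om h_2/h_1\ll(\log L)^{-1/3}.
\end{equation}

We first find many primes that divide $T$ to a high power. Write each of the $k$ terms of $T$ as the product of its \emph{small part}, composed of primes $\le2k$, and its \emph{large part}, composed of primes $>2k$. For each prime $p\le2k$ dividing $T$, discard a term at which $\nu_p$ is greatest. By Lemma \ref{val}, the product of the small parts of the remaining terms divides $(k-1)!$. So at most $k/4$ of these small parts exceed $k^4$, and we discard those terms too. A prime $p>2k$ divides at most one term of $T$. Hence, by \eqref{S}, at most $k/4$ terms have more than $\om$ distinct prime factors $>2k$, and we discard them as well.

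At least $k/2-\pi(2k)\ge k/3$ terms are left. The large part of each is at least $t_{n-k}/k^4\ge e^{h_1/2}$. So from each remaining term $t$ we can choose a prime $p\in\mathcal S$ with
\begin{equation}\label{high}
\nu_p(t)\log p\ge\frac{h_1}{2\om}.
\end{equation}
The chosen primes are distinct.

Next we thin out this set of primes. By Lemma \ref{exc}, each chosen $p$ divides some $t_{j(p)}$ with $j(p)+1\le4Ck\le kL$. Thus $L\le\log p\le h_2$. By Lemma \ref{exc}$(i)$, at most $2C$ primes have the same index $j(p)$. The interval $[L,h_2]$ is covered by at most $\log L$ intervals $[\ell,2\ell)$ with $L\le\ell\le h_2$. For one such $\ell$ there are therefore at least
\[
\frac{k}{6C\log L}\ge\frac kL
\]
chosen primes with $\ell\le\log p<2\ell$ and with distinct indices $j(p)$. Put $J=\lceil L^4\rceil$ and cover $[0,kL)$ by at most $2k/L^3$ intervals of length $J$. One of them contains at least $L^2/2$ of these indices. Let $\mathcal P$ be the corresponding set of primes, and let $j_0$ be the least of their indices.

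Now set
\[
w=\Big\lceil\frac{h_1}{4\om\ell}\Big\rceil,\quad D=\Big\lceil\frac{50h_2}{\ell}\Big\rceil,\quad\rho=\lceil100\om\rceil,\quad M=\rho D,\quad E=2\rho w.
\]
By \eqref{high}, $p^w$ divides the term from which $p\in\mathcal P$ was chosen. By \eqref{gap}, $D/w\le204\,\om h_2/h_1=o(1)$ as $k\to\infty$. In particular $D\le w$, so $E-M\ge\rho w$ and \eqref{par} holds. Further $M\ll L^{1/2}$, so $|\mathcal P|\ge M-1$.

We apply Lemma \ref{det} to $M-1$ primes of $\mathcal P$, with $x=t_{n-k}$, $y=t_{j_0}$ and $j_z=j(p_z)-j_0$. Since $\ell\ge L$, the four terms on the right of \eqref{key} satisfy
\begin{align*}
D\log(k+1)&\le2D\ell=o(w\ell),\\
E\log(J+2)&\ll wL^{1/4}\log L=o(w\ell),\\
\frac{2D}M\log(x+d)&=\frac{2h_1}\rho\le0.08\,w\ell,\\
\frac{2E}M\log(y+2d)&\le\frac{4wh_2}D\le0.08\,w\ell.
\end{align*}
For large $k$ their sum is less than $w\ell/2$. This contradicts \eqref{key}. All the estimates used in Sections 2 and 3 are effective, so Theorem \ref{prime} follows. \qed

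\section{Proof of Theorems \ref{main} and \ref{irr}}

Part $(i)$ of the next lemma is a form of Filaseta's criterion \cite[Lemma 2]{Fi}. Both parts are instances of its refinement in \cite[Lemma 2.13]{ST}. We include the proof.

\begin{lemma}\label{np}
Suppose that $G$ has a factor of degree $k$ with $1\le k\le\frac n2$. Let $p$ be a prime with $p\mid T$ and $p\nmid a_0a_n$. Then
\begin{enumerate}
\item[$(i)$] $p$ is exceptional;
\item[$(ii)$] if $p^2\nmid t_i$ for all $0\le i<n$, then $\nu_p(T)\le\nu_p(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nu=\nu_p$. Let $\mathcal N$ be the function on $[0,n]$ whose graph is the Newton polygon of $G$, that is, the lower convex hull of the points $(j,\nu(a_{n-j}c_{n-j}))$. Then $\mathcal N(0)=0$, $\mathcal N(n)=\nu(c_0)$, and $\mathcal N(j)$ is the sum of the $j$ smallest valuations of the roots of $G$ in $\overline{\mathbb Q}_p$. A line lying on or below all the points $(j,\nu(c_{n-j}))$ lies on or below the polygon. The product of the roots of the factor is rational. Its valuation is therefore an integer $v$, and
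\[
\mathcal N(k)\le v\le\mathcal N(n)-\mathcal N(n-k).
\]

$(i)$ Since $p\mid T$, we have $\nu(c_{n-j})\ge(j-k+1)/n$ for $0\le j\le n$. Hence $v>0$. Let $\sigma$ be the maximum of $\nu(\Delta(a,d,j))/j$ over $1\le j\le n$. Then $\nu(c_j)\ge\nu(c_0)-\sigma j$ for all $j$, so $1\le v\le\sigma k$. Thus $\nu(\Delta(a,d,j))\ge j/k$ for some $j\ge1$. With $s=\lceil j/k\rceil$ we get $p^s\mid\Delta(a,d,sk)$.

$(ii)$ Define $r,r'\in[0,p)$ by $p\mid a+rd$ and $p\mid a+(n-1-r')d$. For $0\le j\le n$ we have
\[
\nu(c_{n-j})=\Big\lceil\frac{j-r'}p\Big\rceil\ge\frac{j-r'}p,\qquad
\nu(c_0)-\nu(c_j)=\Big\lceil\frac{j-r}p\Big\rceil\le\frac{j-r+p-1}p.
\]
Hence $\frac{k-r'}p\le v\le\frac{k-r+p-1}p$. As $v$ is an integer,
\[
\nu(T)=\Big\lceil\frac{k-r'}p\Big\rceil\le v\le\Big\lceil\frac{k-r}p\Big\rceil=\nu(B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $G$ has a factor of degree $k$. If $n+q>k^{1.1}$, the prime given by Theorem \ref{prime} does not divide $a_0a_n$, and this contradicts Lemma \ref{np}$(i)$.

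So let $n+q\le k^{1.1}$. Then $t_i\le k^{1.59}$ for $i<n$. For $p>k^{0.8}$, Lemma \ref{np}$(ii)$ gives $\nu_p(T)\le\nu_p(B)$. For $p\le k^{0.8}$, Lemma \ref{val} gives $p^{\nu_p(T)-\nu_p(B)}\le k^{1.59}$. Hence $\log(T/B)\le2k^{0.8}\log k$. On the other hand,
\[
\log\frac TB=\sum_{i=0}^{k-1}\log\Big(1+\frac{n-k}{q+i}\Big)\ge k\log(1+k^{-0.1})\ge\frac12k^{0.9}.
\]
This is impossible for large $k$.
\end{proof}

For factors of small degree we use the following case of a theorem of Pasten \cite[Theorem 1.4(1)]{Pa}.

\begin{lemma}\label{abc}
There is an absolute constant $\kappa$ with the following property. If $x,y,z$ are coprime positive integers with $x+y=z$, $z\ge3$ and $x\le\sqrt z$, and $R=\rad(xyz)$, then
\[
\log z\le2\exp\left(\kappa\sqrt{\log R\,\log\log R}\right).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{irr}]
Let $0<c\le1$ be small, let $n$ be large in terms of $c$, and let $H$ be the right side of \eqref{H}. The implied constants below do not depend on $c$. Suppose that $G$ has a factor of degree $k$ with $2\le k\le\frac n2$. Theorem \ref{main} excludes $k\ge H^3$, so $k<H^3$.

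By Lemma \ref{np}$(i)$, a prime $p>2k$ dividing $T$ either divides $a_0a_n$ or lies in $\mathcal S$. It divides only one term of $T$. We use Lemma \ref{exc}$(iii)$ with $C=1+\log H/\log(2k+1)$ and obtain
\[
\sum_{i=n-k}^{n-1}\log\rad(t_i)\le\sum_{p\le2k}\Big(\frac kp+1\Big)\log p+\log H+\sum_{p\in\mathcal S}\log p\ll k\log H\log\log H.
\]
Since $k\ge2$, there are two terms $t<t'$ of $T$ with $\log\rad(tt')\ll\log H\log\log H$. Their greatest common divisor $g$ is prime to $d$, so it divides $(t'-t)/d<k$. Put
\[
x=(t'-t)/g,\qquad y=t/g,\qquad z=t'/g.
\]
Then $x\le H^4$ and $z\ge n/(2H^3)$. As $H=n^{o(1)}$, Lemma \ref{abc} applies, with $\log R\ll\log H\log\log H$. It gives
\[
\log\log n\ll\sqrt{\log H}\,\log\log H\ll\sqrt c\,\log\log n.
\]
This is false if $c$ is small enough.

Thus $G$ has no factor of degree in $[2,n-2]$, and so it has an irreducible factor of degree at least $n-1$. The last assertion of the theorem is Lemma \ref{np}$(i)$ with $k=1$.
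\end{proof}

\section{A converse to Lemma \ref{np}}

For large $n$, the primes $p>2k$ give no obstruction to a factor of degree $k$ beyond the one in Lemma \ref{np}$(i)$.

\begin{lemma}\label{conv}
Let $1\le k\le\frac n2$, $m=\lfloor\frac{n-1}k\rfloor$ and $t_{n-1}\le(2k+1)^{m/2}$. Suppose that every prime $p>2k$ dividing $T$ satisfies $p^s\mid\Delta(a,d,sk)$ for some $1\le s\le m$. Then $G$ has a factor of degree $k$ for some choice of the $a_j$ in which $a_0=1$ and $a_n\ge1$ is composed of primes $p\le2k$ dividing $T$.
\end{lemma}

\begin{proof}
Let $r$ be the product of the primes $p>2k$ dividing $T$. Let $a_n$ be the largest divisor of $c_0$ composed of the other primes dividing $T$. Put
\[
g_1=\gcd_{1\le s\le m}(c_{sk}r^s),\qquad g_2=\gcd_{1\le s\le m}(c_{n-sk}r^{m-s}).
\]
Since $c_{mk}\mid T$ and $c_{n-k}=T$, every prime factor of $g_1g_2$ divides $T$. If $p\mid T$ and $p\nmid r$, then $\nu_p(g_1)$ and $\nu_p(g_2)$ are at most $\nu_p(c_0)=\nu_p(a_n)$. If $p\mid r$, the hypothesis gives $\nu_p(g_1)\le\nu_p(c_0)$, and Lemma \ref{val} gives $\nu_p(g_2)\le\nu_p(c_{n-mk})\le\frac m2+\frac m2$.

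Hence $g_1\mid c_0$ and $g_2\mid a_nr^m$. So there are integers $\lambda_s,\mu_s$ with $c_0=\sum\lambda_sc_{sk}r^s$ and $a_nr^m=\sum\mu_sc_{n-sk}r^{m-s}$. The polynomial
\[
\Big(a_nx^n-\sum_{s=1}^m\mu_sc_{n-sk}x^{n-sk}\Big)+\Big(c_0-\sum_{s=1}^m\lambda_sc_{sk}x^{sk}\Big)
\]
has the required form, and $x^k-r$ divides both brackets.
\end{proof}

Take $k=1$, with $q$ fixed, $n$ large and $t_{n-1}$ odd. By Lemmas \ref{exc}$(ii)$ and \ref{conv}, the condition at the end of Theorem \ref{irr} is then necessary and sufficient for some $G_q$ with $a_0=a_n=1$ to be reducible. For instance, this happens when $q=\frac34$ and $4n-1$ is a large power of $3$. Examples of this kind were asked for in \cite{LS3}.

Next take $k=2$, $d=1$, $a=2^j-2$ and $n=a^2+a+2$, with $j$ large. Then $B=a(a+1)$ and $T=2^ja(a+1)^2$. So some $G_q$ with $P(a_0a_n)\le3$ has a quadratic factor, and the right side of \eqref{H} cannot be replaced by $\sqrt n$.

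One would like to have Theorem \ref{main} with no upper bound on $u$. We have neither proved nor disproved this. Theorem \ref{prime} without such a bound would, already for $d=1$, imply the Erd\H os--Woods conjecture, which asserts that for some absolute $K$ a positive integer $a$ is determined by $\rad(a),\dots,\rad(a+K)$.

\end{document}
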